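# McKean–Vlasov equations with locally monotone coefficients: a proof by compactness of the marginal laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two well-posedness theorems of Hong, Hu and Liu for McKean–Vlasov SDEs and SPDEs with locally monotone coefficients. We delay the law in the coefficients, apply the Arzelà–Ascoli theorem to the deterministic curves of marginal laws, and identify the limit by one application of Itô's formula. The solution is built on the given probability space, by the same argument in finite and infinite dimensions. We also prove the exponential-moment uniqueness criterion under its stated hypothesis; the original argument uses a higher moment.

## 1. Introduction

The coefficients of a McKean–Vlasov equation depend on the law of its solution. Such equations describe one particle in the mean-field limit of an interacting system [19]. Stopping the solution does not localize its law, and this makes local assumptions on the coefficients hard to use.

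### Well-posedness in finite dimensions

Under global Lipschitz or monotonicity conditions one can freeze the law, solve a classical SDE, and iterate [19, 20]. Under local conditions uniqueness may fail [18]. Positive results under additional assumptions appear in [2, 3, 4, 16]. Hong, Hu and Liu [5, Theorem 2.1] proved strong existence for locally monotone coefficients and gave three criteria for uniqueness.

Their existence proof freezes the law on a time grid and establishes tightness on path space. It then changes the probability space by Skorokhod's theorem, passes to the limit in martingale identities, and applies martingale representation. The modified Yamada–Watanabe theorem of [8] finally gives a strong solution. The later works [6, 7, 15], which obtain weak solutions under other hypotheses, also reach strong solutions through a theorem of Yamada–Watanabe type.

The proof below avoids these steps, because compactness is needed only for the marginal laws. It has three parts.

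1. Solve the equation with the law delayed by $1/n$.
2. Extract a limit $\mu$ of the curves of marginal laws by the Arzelà–Ascoli theorem.
3. Solve the classical equation with the law frozen at $\mu$. By local monotonicity the approximations converge to this solution, so its marginals are $\mu$.

The ingredients have precedents. The delay is Tonelli's device for ODEs and plays the role of the grid in [5]. Erny [2] applies the Arzelà–Ascoli theorem to laws within a weak existence proof. Compactness of the map from a frozen law to the law of the solution also underlies arguments by Schauder's theorem, such as [1, 12]. The exponential weight in step 3 is the usual one from [10, 13]. The simplification comes from combining them so that no compactness of processes is required.

Our uniqueness proofs are shortened versions of those in [5], with one addition. Condition $(\mathbf{A2}'')$ below assumes a moment of $e^{f}$, whereas Case 2 of [5, Section 2.4] uses a moment of $e^{2\varrho f}$ with $\varrho>1$. Section 2.4 gives that short argument, and Appendix B proves the criterion as stated. Nothing else depends on Appendix B.

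### Well-posedness in infinite dimensions

The variational theory of [11, 13] was extended to McKean–Vlasov SPDEs in [5, Theorem 3.1]. That proof applies the finite-dimensional theorem to Galerkin equations. It then uses a second tightness and Skorokhod argument, weak limits, the monotonicity method and the Yamada–Watanabe theorem.

Here the three steps above apply directly. The Arzelà–Ascoli theorem is used for laws on $V^*$. The inequality $\|x\|_H^2\le\|x\|_V\|x\|_{V^*}$ then improves the convergence to $H$, as in the Aubin–Lions lemma.

The only existence theorems we quote are those of Krylov and of Liu and Röckner for equations *without* distribution dependence. Both are also used in [5]. We do not treat the large deviation principle of [5].

Sections 2 and 3 deal with SDEs and SPDEs respectively. Appendix A states the quoted theorems and an elementary weighted inequality. The letter $C$ denotes constants that may change between lines and never depend on the approximation index.

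## 2. Well-posedness of McKean–Vlasov SDEs

Fix $T>0$. Let $\mathcal P_p(\mathbb R^d)$ be the set of probability measures with finite $p$-th moment, with Wasserstein distance $\mathbb W_p$. Put
$$\|\mu-\nu\|_{2,var}=\sup_{|\varphi|\le1+|\cdot|^2}|\mu(\varphi)-\nu(\varphi)|.$$

Let $\mathcal C_T=C([0,T];\mathbb R^d)$, and let $\mathcal P_{p,T}$ be the set of laws on $\mathcal C_T$ under which the supremum norm has finite $p$-th moment. For such a law $\mu$, write $\mu_t$ for its marginal at time $t$ and $\mu_{\wedge t}$ for its image under $\xi\mapsto\xi_{\cdot\wedge t}$. With $\tau_R^\xi=\inf\{t:|\xi_t|\ge R\}$, set
$$\mathbb W_{2,T,R}(\mu,\nu)^2=\inf_\pi\int\sup_{t\le T\wedge\tau_R^\xi\wedge\tau_R^\eta}|\xi_t-\eta_t|^2\,\pi(d\xi,d\eta),$$
where $\pi$ runs over the couplings of $\mu$ and $\nu$.

### 2.1. Main results

Let $W$ be an $m$-dimensional Wiener process on a stochastic basis satisfying the usual conditions. For measurable $b$ and $\sigma$, consider
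$$dX_t=b(t,X_t,\mathcal L_{X_t})\,dt+\sigma(t,X_t,\mathcal L_{X_t})\,dW_t.\tag{2.1}$$
A *strong solution* is a continuous adapted process on this basis that satisfies (2.1), with $\mathbb E\int_0^T(|b|+\|\sigma\|^2)\,dt<\infty$ along it. A *weak solution* is such a process on some basis. *Weak uniqueness* means that the initial law determines the marginal laws.

Let $\kappa\ge2$, and let $K_t(R)\ge0$ satisfy $\int_0^TK_t(R)\,dt<\infty$ for every $R$ and $\sup_{t\le T}K_t(1)<\infty$. The hypotheses of [5] are as follows.

$(\mathbf{A1})$ The maps $b(t,\cdot,\cdot)$ and $\sigma(t,\cdot,\cdot)$ are continuous on $\mathbb R^d\times\mathcal P_2(\mathbb R^d)$.

$(\mathbf{A2})$ For $|x|\vee|y|\le R$ and $\mu,\nu\in\mathcal P_\kappa(\mathbb R^d)$, the quantity
$$\mathcal M(t,x,\mu,y,\nu):=2\langle b(t,x,\mu)-b(t,y,\nu),x-y\rangle+\|\sigma(t,x,\mu)-\sigma(t,y,\nu)\|^2$$
is at most $\big(K_t(R)+C\mu(|\cdot|^\kappa)+C\nu(|\cdot|^\kappa)\big)\big(|x-y|^2+\|\mu-\nu\|_{2,var}\big)$.

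$(\mathbf{A3})$ $\langle b(t,x,\mu),x\rangle\le K_t(1)\big(1+|x|^2+\mu(|\cdot|^2)\big)$.

$(\mathbf{A4})$ For $\mu\in\mathcal P_\kappa(\mathbb R^d)$,
$$|b(t,x,\mu)|^2\le K_t(1)\big(1+|x|^\kappa+\mu(|\cdot|^\kappa)\big),\qquad\|\sigma(t,x,\mu)\|^2\le K_t(1)\big(1+|x|^2+\mu(|\cdot|^2)\big).$$

**Theorem 2.1** ([5, Theorem 2.1]). *Assume $(\mathbf{A1})$–$(\mathbf{A4})$, and let $X_0\in L^r$ be $\mathcal F_0$-measurable, with $r>\kappa$. Then (2.1) has a strong solution such that*
$$\mathbb E\sup_{t\le T}|X_t|^r<\infty.\tag{2.2}$$
*Pathwise and weak uniqueness hold among solutions satisfying (2.2) under any one of the following conditions.*

$(\mathbf{A2}')$ *There are $C_0,\varepsilon>0$ and constants $C_R>0$ with the following property. For $R>0$, $\xi,\eta\in\mathcal C_T$, $\mu,\nu\in\mathcal P_{2,T}$ and $t\le T\wedge\tau_R^\xi\wedge\tau_R^\eta$, both $\langle b(t,\xi_t,\mu_t)-b(t,\eta_t,\nu_t),\xi_t-\eta_t\rangle$ and $\|\sigma(t,\xi_t,\mu_t)-\sigma(t,\eta_t,\nu_t)\|^2$ are at most*
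$$C_R\Big\{|\xi_t-\eta_t|^2+\mathbb W_{2,T,R}(\mu_{\wedge t},\nu_{\wedge t})^2+C_0e^{-\varepsilon C_R}\big(1\wedge\mathbb W_2(\mu_t,\nu_t)^2\big)\Big\}.$$

$(\mathbf{A2}'')$ *For $|x|\vee|y|\le R$ and $\mu,\nu\in\mathcal P_\kappa(\mathbb R^d)$,*
$$\mathcal M(t,x,\mu,y,\nu)\le\big(K_t(R)+C\mu(|\cdot|^\kappa)+C\nu(|\cdot|^\kappa)\big)\big(|x-y|^2+\mathbb W_2(\mu,\nu)^2\big).\tag{2.3}$$
*There is also a nondecreasing $f:\mathbb R\to\mathbb R$ such that solutions with $\mathbb Ee^{f(|X_0|)}<\infty$ satisfy*
$$\sup_{t\le T}\mathbb Ee^{f(|X_t|)}<\infty,\tag{2.4}$$
*and*
$$f(R)-\int_0^TK_t(R)\,dt\to\infty\quad\text{as }R\to\infty.\tag{2.5}$$
*In this case uniqueness refers to initial values with $\mathbb Ee^{f(|X_0|)}<\infty$.*

$(\mathbf{A2}''')$ *For every coupling $\pi$ of $\mu,\nu\in\mathcal P_\kappa(\mathbb R^d)$,*
$$\int\mathcal M(t,x,\mu,y,\nu)\,d\pi\le C\big(1+\mu(|\cdot|^\kappa)+\nu(|\cdot|^\kappa)\big)\int|x-y|^2\,d\pi.$$

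**Remark 2.2.** The existence proof uses $(\mathbf{A2})$ only with $\mu=\nu$. The approximations do not depend on $T$. If the hypotheses hold for every $T$, a diagonal subsequence therefore gives a solution on $[0,\infty)$.

### 2.2. Construction of approximating equations

Call a measurable curve $\nu=(\nu_t)_{t\le T}$ of probability measures a *flow* if its $r$-th moments are bounded. For a flow $\nu$, Theorem A.1 gives a unique solution $X^\nu$ of the frozen equation
$$dX_t=b(t,X_t,\nu_t)\,dt+\sigma(t,X_t,\nu_t)\,dW_t\tag{2.6}$$
starting from $X_0$. By uniqueness, $X^\nu$ on $[0,t]$ depends only on $\nu$ on $[0,t)$.

**Lemma 2.3.** *There is $C$, independent of $\nu$, such that for $t\le T$,*
$$\mathbb E\sup_{s\le t}|X^\nu_s|^r\le C\Big(1+\mathbb E|X_0|^r+\int_0^t\nu_s(|\cdot|^r)\,ds\Big).$$

*Proof.* Put $Q=1+|X^\nu|^2$ and $m_s=\nu_s(|\cdot|^r)$. Itô's formula, $(\mathbf{A3})$, $(\mathbf{A4})$ and the inequalities of Jensen and Young give
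$$dQ^{r/2}\le C(Q^{r/2}+m)\,ds+dM,\qquad d\langle M\rangle\le CQ^{r/2}(Q^{r/2}+m)\,ds,\tag{2.7}$$
where $M$ is a continuous local martingale. Stop $X^\nu$ when it leaves a ball, which is harmless because $\nu$ is fixed. For the stopped processes, the Burkholder–Davis–Gundy (BDG) inequality gives
$$\mathbb E\sup_{s\le t}|M_s|\le\tfrac12\mathbb E\sup_{s\le t}Q_s^{r/2}+C\int_0^t(\mathbb EQ_s^{r/2}+m_s)\,ds.$$
Apply Gronwall's lemma and let the radius of the ball tend to infinity. ∎

Define $X^n$ and $\nu^n$ by
$$X^n=X^{\nu^n},\qquad\nu^n_t=\begin{cases}\delta_0,&t<1/n,\\ \mathcal L_{X^n_{t-1/n}},&t\ge1/n.\end{cases}\tag{2.8}$$
This is a recursion: $X^n$ on $[0,k/n]$ determines $\nu^n$, and hence $X^n$, on $[0,(k+1)/n]$. Lemma 2.3 shows that the moments are finite at each step.

**Lemma 2.4.** *Uniformly in $n$, $\mathbb E\sup_{t\le T}|X^n_t|^r\le C$ and $\mathbb E|X^n_t-X^n_s|^2\le C|t-s|$.*

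*Proof.* By Lemma 2.3, the bounded function $y(t)=\mathbb E\sup_{s\le t}|X^n_s|^r$ satisfies $y(t)\le C+C\int_0^ty\,ds$. This gives the first bound. By $(\mathbf{A4})$, the coefficients along $(X^n,\nu^n)$ then have uniformly bounded second moments, which gives the second. ∎

### 2.3. Existence of strong solutions

**Proposition 2.5.** *Under $(\mathbf{A1})$–$(\mathbf{A4})$, equation (2.1) has a strong solution satisfying (2.2).*

*Proof.* By Lemma 2.4 the curves $t\mapsto\mathcal L_{X^n_t}$ are equicontinuous for $\mathbb W_2$. They take values in a set $\{\lambda:\lambda(|\cdot|^r)\le C\}$, which is $\mathbb W_2$-compact because $r>2$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a continuous flow $\mu$. Along this subsequence $\nu^n_t\to\mu_t$ for every $t>0$.

Put $X=X^\mu$. It suffices to show that $Z_t:=X^n_t-X_t\to0$ in probability for each $t$. Then $\mathcal L_{X_t}=\mu_t$, so $X$ solves (2.1), and Lemma 2.3 gives (2.2).

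Write
$$\beta^n_t=b(t,X_t,\nu^n_t)-b(t,X_t,\mu_t),\qquad\gamma^n_t=\sigma(t,X_t,\nu^n_t)-\sigma(t,X_t,\mu_t).$$
These tend to zero by $(\mathbf{A1})$, and their squared norms are at most $C(1+|X_t|^\kappa)$ by $(\mathbf{A4})$. Hence they tend to zero in $L^2(dt\otimes\mathbb P)$. The processes $Z$ and $\Sigma_t:=\sigma(t,X^n_t,\nu^n_t)-\sigma(t,X_t,\mu_t)$ are bounded in that space. Therefore
$$h^n:=2|Z||\beta^n|+2\|\Sigma\|\|\gamma^n\|\to0\quad\text{in }L^1(dt\otimes\mathbb P).$$

Since $\|\Sigma\|^2\le\|\Sigma-\gamma^n\|^2+2\|\Sigma\|\|\gamma^n\|$, the drift of $|Z|^2$ is at most $\mathcal M(t,X^n_t,\nu^n_t,X_t,\nu^n_t)+h^n_t$. Before $\tau=\tau_R^{X^n}\wedge\tau_R^X$, condition $(\mathbf{A2})$ bounds this by $(K_t(R)+C)|Z_t|^2+h^n_t$. Lemma A.3 gives $\mathbb E|Z_{t\wedge\tau}|^2\le C_R\,\mathbb E\int_0^Th^n\,ds$. Thus, for $\delta>0$,
$$\mathbb P(|Z_t|>\delta)\le C_R\,\delta^{-2}\,\mathbb E\int_0^Th^n_s\,ds+CR^{-r}.$$
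Let $n\to\infty$ and then $R\to\infty$. ∎

### 2.4. Pathwise uniqueness

**Proposition 2.6.** *Under each of the three additional conditions of Theorem 2.1, two solutions $X,Y$ that satisfy (2.2) and have the same initial value coincide.*

*Proof.* Put
$$D=|X-Y|^2,\qquad\Gamma=|X|\vee|Y|,\qquad u(t)=\sup_{s\le t}\mathbb ED_s.$$
Itô's formula gives $dD=c\,dt+dM$ with $c_t=\mathcal M(t,X_t,\mathcal L_{X_t},Y_t,\mathcal L_{Y_t})$. By $(\mathbf{A4})$ and (2.2), $|c|\le C(1+\Gamma^\kappa)$ and $M$ is a martingale. Also $\mathbb W_2(\mathcal L_{X_t},\mathcal L_{Y_t})^2\le u(t)$. We show that $u=0$.

**Case 1: $(\mathbf{A2}')$.** Put $w(t)=\mathbb E\sup\{D_s:s\le t\wedge\tau_R^X\wedge\tau_R^Y\}$. The coupling $(X,Y)$ shows that the squared local distance in $(\mathbf{A2}')$ is at most $w(t)$. Suppose that $u(t_0)=0$. The BDG inequality gives an absolute constant $c_0$ such that
$$w(t)\le c_0C_R\int_{t_0}^t\big(w(s)+C_0e^{-\varepsilon C_R}u(s)\big)\,ds.$$
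For $0\le t-t_0\le\varepsilon/(2c_0)$, Gronwall's lemma yields
$$w(t)\le c_0C_0C_Re^{-\varepsilon C_R/2}\int_{t_0}^tu\,ds\le\frac{2c_0C_0}{\varepsilon}\int_{t_0}^tu\,ds.$$
Letting $R\to\infty$ gives the same bound for $u(t)$, so $u=0$ on this interval. Finitely many such intervals cover $[0,T]$.

**Case 2: $(\mathbf{A2}'')$.** Put $\gamma=1-\kappa/r$. Use (2.3) on $\{\Gamma\le R\}$ and Hölder's inequality on its complement to obtain
$$u(t)\le2\int_0^t(K_s(R)+C)u(s)\,ds+C\sup_{s\le T}\mathbb P(\Gamma_s>R)^\gamma.$$
If (2.4) holds with $2f/\gamma$ in place of $f$, the last term is $O(e^{-2f(R)})$. Gronwall's lemma and (2.5) then give $u=0$. This is the argument of [5].

Under (2.4) itself the last term is $O(e^{-\gamma f(R)})$. If $K$ does not depend on time, then $TK(R)\le f(R)$ for large $R$, and the same argument works on successive intervals of length $\gamma T/4$. For general $K$ the conclusion is Lemma B.1.

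**Case 3: $(\mathbf{A2}''')$.** Taking for $\pi$ the law of $(X_t,Y_t)$ gives $\mathbb Ec_t\le Cu(t)$. Gronwall's lemma applies. ∎

**Proof of Theorem 2.1.** Only weak uniqueness remains, and we argue as in [8]. Let $\tilde X$ and $\bar X$ be weak solutions satisfying (2.2) with the same initial law. Put $\mu_t=\mathcal L_{\tilde X_t}$, and solve (2.6) with the flow $\mu$ on the basis of $\bar X$, starting from $\bar X_0$.

For a classical SDE, pathwise uniqueness implies uniqueness in law [9, Proposition 5.3.20]. The solution just constructed therefore has the law of $\tilde X$. Hence it solves (2.1), and it equals $\bar X$ by Proposition 2.6. ∎

## 3. Well-posedness of McKean–Vlasov SPDEs

Let $U,H$ be separable Hilbert spaces. Let $V$ be a reflexive Banach space embedded continuously and densely in $H$, so that $V\subset H\subset V^*$. We write $\langle\cdot,\cdot\rangle$ for the duality and $\|\cdot\|_2$ for the norm of $L_2(U,H)$.

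The notation of Section 2 carries over, with a subscript on $\mathbb W$ for the underlying norm. In the definition of $\mathbb W_{2,T,R,H}$ we now use
$$\tau_R^\xi=\inf\Big\{t:\|\xi_t\|_H+\int_0^t\|\xi_s\|_V^\alpha\,ds\ge R\Big\}.$$

### 3.1. Main results

Let $W$ be a cylindrical Wiener process on $U$. Let $A$ and $B$ be measurable maps from $[0,T]\times V\times\mathcal P(H)$ to $V^*$ and $L_2(U,H)$ respectively. Consider
$$dX_t=A(t,X_t,\mathcal L_{X_t})\,dt+B(t,X_t,\mathcal L_{X_t})\,dW_t.\tag{3.1}$$
A *solution* is a continuous adapted $H$-valued process in $L^\alpha(dt\otimes\mathbb P;V)\cap L^2(dt\otimes\mathbb P;H)$ that satisfies (3.1) in $V^*$. The coefficients are evaluated at a progressively measurable $V$-valued version.

Let $\alpha>1$, $\beta\ge0$, $\theta\ge2$ and $\delta>0$. Write $m_\theta(\mu)=\mu(\|\cdot\|_H^\theta)$ and
$$\mathcal M(t,x,\mu,y,\nu)=2\langle A(t,x,\mu)-A(t,y,\nu),x-y\rangle+\|B(t,x,\mu)-B(t,y,\nu)\|_2^2.$$
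The following are the hypotheses of [5], with the bounded function $f(t)$ of that paper absorbed into $C$.

$(\mathbf{H1})$ For $y\in V$, the map $(x,\mu)\mapsto\langle A(t,x,\mu),y\rangle$ is continuous on $V\times\mathcal P_2(H)$.

$(\mathbf{H2})$ For $x,y\in V$, $\mu\in\mathcal P_2(H)$ and $\nu\in\mathcal P_\theta(H)$,
$$\mathcal M(t,x,\mu,y,\nu)\le\big(C+\rho(y)+Cm_\theta(\nu)\big)\|x-y\|_H^2+C\big(1+m_\theta(\nu)\big)\mathbb W_{2,H}(\mu,\nu)^2,$$
where $\rho$ is measurable and
$$0\le\rho(y)\le C(1+\|y\|_V^\alpha)(1+\|y\|_H^\beta).\tag{3.2}$$

$(\mathbf{H3})$ $2\langle A(t,x,\mu),x\rangle+\delta\|x\|_V^\alpha\le C\big(1+\|x\|_H^2+m_2(\mu)\big)$.

$(\mathbf{H4})$ For $\mu\in\mathcal P_\theta(H)$, we have $\|B(t,x,\mu)\|_2^2\le C\big(1+\|x\|_H^2+m_2(\mu)\big)$ and
$$\|A(t,x,\mu)\|_{V^*}^{\alpha/(\alpha-1)}\le C\big(1+\|x\|_V^\alpha+m_\theta(\mu)\big)\big(1+\|x\|_H^\beta+m_\theta(\mu)\big).$$

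**Theorem 3.1.** *Assume that $V\subset H$ is compact and that $(\mathbf{H1})$–$(\mathbf{H4})$ hold. Let $X_0\in L^p(\Omega,\mathcal F_0;H)$, with $p>2$ and $p\ge\theta\vee(\beta+2)$. Then (3.1) has a solution such that*
$$\mathbb E\sup_{t\le T}\|X_t\|_H^p+\mathbb E\int_0^T\big(1+\|X_t\|_H^{p-2}\big)\|X_t\|_V^\alpha\,dt<\infty.\tag{3.3}$$
*It is unique among solutions satisfying (3.3) under either of the following conditions.*

$(\mathbf{H2}')$ *For $R>0$, $\xi,\eta\in C([0,T];H)\cap L^\alpha(0,T;V)$, $\mu,\nu\in\mathcal P_{\theta,T}(H)$ and $t\le T\wedge\tau_R^\xi\wedge\tau_R^\eta$ with $\xi_t,\eta_t\in V$, both $\langle A(t,\xi_t,\mu_t)-A(t,\eta_t,\nu_t),\xi_t-\eta_t\rangle$ and $\|B(t,\xi_t,\mu_t)-B(t,\eta_t,\nu_t)\|_2^2$ are at most*
$$\phi_t\big(\|\xi_t-\eta_t\|_H^2+\mathbb W_{2,T,R,H}(\mu_{\wedge t},\nu_{\wedge t})^2\big).$$
*Here $\phi_t=C+\rho_1(\xi_t)+\rho_2(\eta_t)+Cm_\theta(\mu_t)+Cm_\theta(\nu_t)$, and $\rho_1,\rho_2$ are measurable and satisfy (3.2).*

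$(\mathbf{H2}'')$ *For $x,y\in V$ and $\mu,\nu\in\mathcal P_\theta(H)$,*
$$\mathcal M(t,x,\mu,y,\nu)\le C\big(1+m_\theta(\mu)+m_\theta(\nu)\big)\big(\|x-y\|_H^2+\mathbb W_{2,H}(\mu,\nu)^2\big).$$

This contains [5, Theorem 3.1], which requires $p\ge\beta+2$ and $p>\theta\vee\frac{2(\alpha+\beta)(\alpha-1)}{\alpha}$.

### 3.2. Construction of approximating equations

A *flow* is now a measurable curve in $\mathcal P(H)$ with bounded $p$-th moments. For a flow $\nu$, Theorem A.2 gives a unique solution $X^\nu$ of the frozen equation. Define $X^n$ and $\nu^n$ by (2.8).

**Lemma 3.2.** *Every $X^\nu$ satisfies (3.3). For $X^n$ the bound is uniform in $n$, and*
$$\mathbb E\|X^n_t-X^n_s\|_{V^*}\le C|t-s|^{\frac1\alpha\wedge\frac12}.$$

*Proof.* Put $Q=1+\|X^\nu\|_H^2$ and $m_s=m_p(\nu_s)$. Use Itô's formula for the squared $H$-norm [14, Theorem 4.2.5] together with $(\mathbf{H3})$ and $(\mathbf{H4})$. This gives (2.7) with $r=p$, and with the additional term $\frac{p\delta}2Q^{p/2-1}\|X^\nu\|_V^\alpha\,ds$ on the left of the first inequality. The proof of Lemma 2.3 then yields
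$$\mathbb E\sup_{s\le t}Q_s^{p/2}+\mathbb E\int_0^tQ_s^{p/2-1}\|X^\nu_s\|_V^\alpha\,ds\le C\Big(1+\mathbb E\|X_0\|_H^p+\int_0^tm_s\,ds\Big).$$
As in Section 2.2, this justifies the recursion, and Gronwall's lemma gives the uniform bound.

Since $\beta\le p-2$ and $\theta\le p$, condition $(\mathbf{H4})$ bounds $\mathbb E\int_0^T\|A\|_{V^*}^{\alpha/(\alpha-1)}dt$ and $\sup_t\mathbb E\|B\|_2^2$ along $(X^n,\nu^n)$, uniformly in $n$. The increment bound follows from Hölder's inequality and the Itô isometry. ∎

### 3.3. Existence of variational solutions

**Proposition 3.3.** *Under the existence hypotheses of Theorem 3.1, equation (3.1) has a solution satisfying (3.3).*

*Proof.* Closed balls of $H$ and of $V$ are compact in $V^*$. Hence $\|\cdot\|_H$ and $\|\cdot\|_V$, extended by $+\infty$, are lower semicontinuous on $V^*$. In particular, the Borel sets of $H$ are the Borel sets of $V^*$ contained in $H$.

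By Prokhorov's theorem and uniform integrability, the set $\{\lambda:m_p(\lambda)\le C\}$ is compact for $\mathbb W_{1,V^*}$. Lemma 3.2 and the Arzelà–Ascoli theorem give a subsequence and a flow $\mu$ such that $\mathcal L_{X^n_t}\to\mu_t$ in $\mathbb W_{1,V^*}$, uniformly in $t$. Consequently
$$\int_0^T\mathbb W_{1,V^*}(\nu^n_t,\mu_t)\,dt\to0,\qquad\int_0^T(\nu^n_t+\mu_t)(\|\cdot\|_V)\,dt\le C.$$
The second bound follows from Lemma 3.2, together with lower semicontinuity and Fatou's lemma for $\mu$.

For $x\in V$ we have $\|x\|_H\le(\|x\|_V\|x\|_{V^*})^{1/2}$. Thus, for $L\ge1$,
$$\|x\|_H^2\le L\|x\|_H+L^{2-p}\|x\|_H^p\le L^{-1}\|x\|_V+L^3\|x\|_{V^*}+L^{2-p}\|x\|_H^p.$$
Apply this to the difference of the coordinates under a $\mathbb W_{1,V^*}$-optimal coupling of $\nu^n_t$ and $\mu_t$, and integrate in time:
$$\int_0^T\mathbb W_{2,H}(\nu^n_t,\mu_t)^2\,dt\le CL^{-1}+L^3\int_0^T\mathbb W_{1,V^*}(\nu^n_t,\mu_t)\,dt+CL^{2-p}.$$
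Letting $n\to\infty$ and then $L\to\infty$ shows that the left side tends to zero.

Put $X=X^\mu$. By $(\mathbf{H2})$, the drift of $\|X^n-X\|_H^2$ is at most
$$(C+\rho(X_t))\|X^n_t-X_t\|_H^2+C\,\mathbb W_{2,H}(\nu^n_t,\mu_t)^2.$$
Lemma A.3 gives
$$\mathbb E\Big[e^{-\int_0^t(C+\rho(X_s))ds}\|X^n_t-X_t\|_H^2\Big]\le C\int_0^T\mathbb W_{2,H}(\nu^n_s,\mu_s)^2\,ds\to0.$$
The weight does not depend on $n$, and it is almost surely positive by (3.2). Hence $X^n_t\to X_t$ in probability. It follows that $\mathcal L_{X_t}=\mu_t$ for every $t$, so $X$ solves (3.1). ∎

### 3.4. Pathwise uniqueness

**Proposition 3.4.** *Under $(\mathbf{H2}')$ or $(\mathbf{H2}'')$, two solutions $X,Y$ that satisfy (3.3) and have the same initial value coincide.*

*Proof.* Put $D=\|X-Y\|_H^2$.

**Case 1: $(\mathbf{H2}')$.** Put $\tau=T\wedge\tau_R^X\wedge\tau_R^Y$ and $w(t)=\mathbb E\sup_{s\le t\wedge\tau}D_s$. Evaluate $\phi$ along $X$, $Y$ and their laws. By (3.2) and (3.3),
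$$\int_0^\tau\phi_s\,ds\le C_R,\qquad\mathbb E\int_0^T\phi_s\,ds<\infty.$$
Before $\tau$, the drift of $D$ is at most $3\phi(D+w)$, and its quadratic variation grows at rate at most $4D\phi(D+w)$. The BDG inequality gives
$$w(t)\le C\,\mathbb E\int_0^{t\wedge\tau}\phi_s\big(D_s+w(s)\big)\,ds.$$
The process $\tilde D=D+\int_0^\cdot\phi D\,ds$ has drift at most $4\phi\tilde D+3\phi w$ before $\tau$. Lemma A.3 therefore gives
$$\mathbb E\int_0^{t\wedge\tau}\phi_sD_s\,ds\le\mathbb E\tilde D_{t\wedge\tau}\le C_R\int_0^t(\mathbb E\phi_s)\,w(s)\,ds.$$
Combining the two inequalities and applying Gronwall's lemma, we get $w=0$. Now let $R\to\infty$.

**Case 2: $(\mathbf{H2}'')$.** The drift of $D$ is at most $C(D+\mathbb ED)$. Lemma A.3 gives $\mathbb ED_t\le C\int_0^t\mathbb ED_s\,ds$, so $D=0$. ∎

**Proof of Theorem 3.1.** Combine Propositions 3.3 and 3.4. ∎

## Appendix A. Classical equations and a weighted inequality

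**Theorem A.1** (Krylov [10]; see [14, Theorem 3.1.1]). *Let $b(t,x)$ and $\sigma(t,x)$ be measurable, continuous in $x$, and bounded on bounded sets. Suppose that*
$$2\langle b(t,x),x\rangle+\|\sigma(t,x)\|^2\le C(1+|x|^2).$$
*Suppose also that for each $R$ there is $k^R\in L^1(0,T)$ such that, for $|x|\vee|y|\le R$,*
$$2\langle b(t,x)-b(t,y),x-y\rangle+\|\sigma(t,x)-\sigma(t,y)\|^2\le k^R_t|x-y|^2.$$
*Then $dX=b(t,X)\,dt+\sigma(t,X)\,dW$ has a pathwise unique solution for every $\mathcal F_0$-measurable initial value.*

**Theorem A.2** (Liu and Röckner [13]; see [14, Theorem 5.1.3]). *Let $A(t,x)$ and $B(t,x)$ be measurable, with $s\mapsto\langle A(t,x+sy),z\rangle$ continuous for all $x,y,z\in V$. Put $\bar\rho(y)=C(1+\|y\|_V^\alpha)(1+\|y\|_H^\beta)$, and suppose that*
$$2\langle A(t,x)-A(t,y),x-y\rangle+\|B(t,x)-B(t,y)\|_2^2\le\bar\rho(y)\|x-y\|_H^2,$$
$$2\langle A(t,x),x\rangle+\delta\|x\|_V^\alpha\le C(1+\|x\|_H^2),$$
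$$\|B(t,x)\|_2^2\le C(1+\|x\|_H^2),\qquad\|A(t,x)\|_{V^*}^{\alpha/(\alpha-1)}\le\bar\rho(x).$$
*Then $dX=A(t,X)\,dt+B(t,X)\,dW$ has a unique solution for every $X_0\in L^p(\Omega,\mathcal F_0;H)$ with $p\ge\beta+2$.*

**Lemma A.3.** *Let $D\ge0$ satisfy $D_0=0$ and $dD=c\,dt+dM$, where $M$ is a continuous local martingale. Let $\tau\le T$ be a stopping time. Let $k,h\ge0$ be progressively measurable, with $\int_0^\tau k\,ds<\infty$ almost surely and $c\le kD+h$ almost everywhere before $\tau$. Put $\Theta_t=\int_0^tk\,ds$. Then*
$$\mathbb E\big[e^{-\Theta_\tau}\Xi_\tau D_\tau\big]\le\mathbb E\int_0^\tau e^{-\Theta_s}\Xi_sh_s\,ds$$
*for every continuous, adapted, nonincreasing process $\Xi\ge0$.*

*Proof.* Before $\tau$, the product rule gives $d(e^{-\Theta}\Xi D)\le e^{-\Theta}\Xi\,(h\,dt+dM)$. Localize, take expectations, and apply Fatou's lemma. ∎

Outside Appendix B we use only $\Xi\equiv1$.

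## Appendix B. Condition $(\mathbf{A2}'')$ with general time dependence

If $K_t(R)$ concentrates in time as $R\to\infty$, subdividing $[0,T]$ does not compensate for the exponent lost in Hölder's inequality. We instead bound the contribution of large states by a fraction of $u$, at suitably chosen levels.

**Lemma B.1.** *Assume $(\mathbf{A3})$, $(\mathbf{A4})$, (2.3) and (2.5). Two solutions of (2.1) with the same initial value that satisfy (2.2) and (2.4) coincide.*

*Proof.* Keep $D,c,\Gamma,u$ from Section 2.4. Put $Q=1+|X|^2+|Y|^2$, so that $D\le2Q$. The function $u$ is continuous and nondecreasing. Suppose that $u(T)>0$. Moving the time origin to the last zero of $u$ and shortening the interval, we may assume that $T\le1$ and $0<u<1$ on $(0,T]$.

Fix $q\in(1,r/2)$ and $0<\delta<1\wedge(q-1)$. Constants below do not depend on $t$, $n$ or $a$.

**Step 1: the monotonicity constant.** For a large integer $j$, the set $\{R>0:f(R)\le j\}$ is a bounded interval whose right endpoint tends to infinity with $j$. Take a sequence in this interval increasing to that endpoint, constant if the endpoint belongs to the interval. Let $\tilde K^j_t$ be the lower limit of $K_t(\cdot)$ along the sequence.

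Put $K^j=C+\inf_{i\ge j}\tilde K^i$, where $C$ bounds the moment terms in (2.3). Then $K^j$ is nondecreasing in $j$, and $c_t\le K^j_t(D_t+u(t))$ whenever $f(\Gamma_t)\le j$. By Fatou's lemma and (2.5),
$$g_j:=j-\int_0^TK^j_t\,dt\to\infty.$$

Fix $j_0$ such that $g_j\ge0$ for $j\ge j_0$. Put $J_t=j_0\vee\lceil f(\Gamma_t)\rceil$ and $k_t=K^{J_t}_t$. Then $c\le k(D+u)$, and (2.4) gives $\mathbb P(J_t=j)\le Ce^{-j}$. By Hölder's inequality,
$$\ell(t):=\mathbb E[k_tQ_t^q]\le C\sum_{j\ge j_0}K^j_t\,e^{-(1-2q/r)j},$$
so $\ell$ is integrable.

For $n\ge j_0$ write
$$g=g_n,\qquad\Lambda_t=\int_0^tK^n_s\,ds,\qquad S_t=\int_0^t(k_s-K^n_s)_+\,ds.$$
For each integer $i\ge0$,
$$S_T\le\int_0^T(K^{n+i}-K^n)\,ds+\int_0^T(k-K^n)\mathbf 1_{\{J>n+i\}}\,ds.$$
The first term is at most $i+g$, and it vanishes for $i=0$. The second has mean at most
$$C\sum_{j>n+i}(j-n+g)e^{-j}\le C(1+i+g)e^{-n-i}.$$
Markov's inequality gives
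$$\mathbb P(S_T>1)\le C(1+g)e^{-n},\qquad\mathbb P(S_T>1+i+g)\le C(1+i+g)e^{-n-i}.$$
Summing over $i$ and using $q>1$, we obtain
$$\mathbb E\big[e^{S_T/q};\,S_T>1\big]\le C(1+g)e^{g/q-n}.\tag{B.1}$$

**Step 2: choice of the level.** The function $\psi=\log\log(1/u)$ is continuous and nonincreasing on $(0,T]$, with $\psi(0+)=\infty$. Let $\lambda$ be the image of Lebesgue measure on $(0,T]$ under $\psi$.

By the Hardy–Littlewood weak-type inequality for finite measures [17, Theorem 7.4], the set of $z$ with $\lambda([z-h,z+h])>h$ for some $h>0$ has finite Lebesgue measure. Take an arbitrarily large $z$ outside this set. Put $a=e^z$ and choose $t_a$ with $u(t_a)=e^{-a}$.

The interval between $t$ and $t_a$ is mapped by $\psi$ to points within $|\psi(t)-z|$ of $z$. Hence $|t-t_a|\le|\psi(t)-z|$ for all $t\in(0,T]$. Put $\bar u=e^au$. Using $e^x\ge1+x$, and $e^{-x}\le1-x/2$ on $[0,1]$, we get
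$$\bar u(s)\le e^{-a(t_a-s)}\quad(s\le t_a),\qquad\bar u(t)\ge e^{a(t-t_a)/2}\quad(t\ge t_a).$$
Considering $s\le t_a$ and $s\ge t_a$ separately gives
$$e^{\delta a(t-s)/2}\,\bar u(s)\le\bar u(t)^{1+\delta}\qquad(s\le t,\ t\ge t_a).\tag{B.2}$$

**Step 3: growth of $Q$.** By $(\mathbf{A3})$ and $(\mathbf{A4})$, $d\log Q\le C\,dt+dN$, where $N$ is a continuous martingale with $d\langle N\rangle\le C\,dt$. Divide $[0,T]$ into intervals of length $h=4qL/(\delta a)$, the last possibly shorter. Let $G$ be the event that on each interval $N$ stays within $L$ of its value at the left endpoint.

The exponential martingale inequality gives
$$\mathbb P(G^c)\le2(1+1/h)\,e^{-L^2/(2Ch)}.$$
Fix $L$ so large that $\mathbb P(G^c)^{1-2/r}\le e^{-a}$ for all large $a$. On $G$ we have $N_t-N_s\le4L+2L(t-s)/h$ for $s\le t$. Thus, for a constant $C_1$,
$$e^a\,\mathbb E[D_t;G^c]\le C,\qquad Q_t^q\le C_1Q_s^q\,e^{\delta a(t-s)/2}\quad\text{on }G,\ s\le t.\tag{B.3}$$

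**Step 4: Gronwall's lemma.** Take $n=\lceil a\rceil$ and fix $t\ge t_a$. Apply Lemma A.3 with rate $k\vee K^n$ and source $ku$, so that $\Theta=\Lambda+S$. The choice $\Xi\equiv1$ gives
$$e^a\,\mathbb E[D_t;S_t\le1]\le e^{1+\Lambda_t}\int_0^te^{-\Lambda_s}\ell(s)\bar u(s)\,ds.\tag{B.4}$$

Next choose $\Xi_s=C_1\inf_{s'\le s}Q_{s'}^q\,e^{\delta a(t-s')/2}$. By (B.2),
$$\mathbb E[e^{-\Theta_t}\Xi_tD_t]\le C_1\int_0^t\ell(s)e^{\delta a(t-s)/2}u(s)\,ds\le Ce^{-a}\bar u(t)^{1+\delta}.$$
On $G$ we have $Q_t^q\le\Xi_t$ by (B.3). Since $D\le2Q$, it follows that on $G$
$$D_t\le2\big(e^{-\Theta_t}\Xi_tD_t\big)^{\frac1{1+q}}\big(e^{\Theta_t/q}\big)^{\frac q{1+q}}.$$
Hölder's inequality, (B.1) and Young's inequality now give
$$e^a\,\mathbb E[D_t;G\cap\{S_t>1\}]\le C\big(\bar u(t)^{1+\delta}e^{\Lambda_t}(1+g)^qe^g\big)^{\frac1{1+q}}\le\tfrac12\bar u(t)+C\eta\,e^{\Lambda_t},\tag{B.5}$$
where $\eta=\big((1+g)^qe^g\big)^{1/(q-\delta)}\ge1$ and we used $q-\delta>1$.

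Adding (B.3), (B.4) and (B.5), we obtain
$$e^a\,\mathbb ED_t\le\tfrac12\bar u(t)+Ce^{\Lambda_t}\Big(\eta+\int_0^te^{-\Lambda_s}\ell(s)\bar u(s)\,ds\Big).$$
This also holds for $t\le t_a$, where the left side is at most $1$. The right side is nondecreasing in $t$, so we may replace the left side by $\bar u(t)$.

Gronwall's lemma for $e^{-\Lambda}\bar u$ gives $\bar u(T)\le C\eta e^{\Lambda_T}$. Since $\Lambda_T\le a+1-g$, we conclude that $u(T)\le C\eta e^{-g}$. As $a\to\infty$ through the levels of Step 2, $g\to\infty$, and $\eta e^{-g}\to0$ because $q-\delta>1$. This contradicts $u(T)>0$. ∎
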